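# A short proof that the Chebotarev invariants of the symmetric and alternating groups are bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski and Zywina proved that the number of random conjugacy classes needed to generate $S_n$ or $A_n$ has an exponential moment bounded independently of $n$. Their proof quotes a difficult theorem of Łuczak and Pyber. We give a short proof from first principles. Intransitive and imprimitive subgroups are handled together by one union bound, whose terms are estimated by one application of the Cauchy–Schwarz inequality.

## 1. Introduction

Elements $x_1,\dots,x_r$ of a finite group $G$ *invariably generate* $G$ if $y_1,\dots,y_r$ generate $G$ whenever each $y_i$ is conjugate in $G$ to $x_i$. Let $X_1,X_2,\dots$ be independent uniform elements of $G$, and put
$$\tau_G=\min\{r\ge1: X_1,\dots,X_r\text{ invariably generate }G\}.$$
The *Chebotarev invariant* of $G$ is $\mathbf E\,\tau_G$. We prove the main theorem of Kowalski and Zywina [KZ, Theorems 1.1 and 6.1] in full.

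**Theorem.** *There is an absolute constant $c>1$ such that, for all $n\ge1$ and $G\in\{S_n,A_n\}$,*
$$\mathbf E\,c^{\tau_G}\le 12 .$$
*In particular, for each $j\ge1$ there is a constant $c_j$, independent of $n$, with $1\le \mathbf E\,\tau_G^{\,j}\le c_j$.*

### Previous work

Dixon [D92] showed that $O(\sqrt{\log n})$ random elements suffice to generate $S_n$ invariably. Łuczak and Pyber [ŁP] reduced this to $O(1)$, and [KZ] deduces the Theorem from their result. The work lies in two statements about a uniform $\sigma\in S_n$. (We say that $\sigma$ *fixes* a set $A$ if $\sigma A=A$.)

- **(A)** For $k\le n/2$, the probability that $\sigma$ fixes some $k$-set is $O(k^{-\delta})$, with $\delta>0$ absolute.
- **(B)** With probability tending to 1, every transitive subgroup containing $\sigma$ contains $A_n$.

The proof of (B) in [ŁP] uses Bovey's theorem [Bo] for primitive subgroups. For imprimitive subgroups it treats three ranges of the number of blocks by different arguments. These use (A), a theorem of Erdős and Turán on the largest prime dividing the order of $\sigma$, and estimates for common divisors of cycle lengths. See [U2, §4] for an account.

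Pemantle, Peres and Rivin [PPR] and Eberhard, Ford and Green [EFG2] showed that four elements invariably generate $S_n$ with probability bounded away from zero, and [EFG2] showed that three do not. The simplest previous route to the Theorem that I know is [EFG2, §2]. It proves transitivity using cycle-count estimates, a dyadic decomposition, a Poisson limit theorem and a correlation inequality, and then quotes (B).

The sharp order of magnitude in (A), with $\delta=0.086\ldots$, is found in [EFG1] and refined in [GS]. A much sharper form of (B), using the classification of finite simple groups, is in [EFK]. The extensions to Ewens measures in [BFJL] and [Bu] also pass through versions of (B).

### What is new

The contribution is the proof, which makes two simplifications.

1. **Statement (B) is not needed.** Almost every permutation has a power that is a cycle of prime length. Such a permutation fixes a block of every block system it preserves. An imprimitive subgroup therefore forces all our samples to fix sets of a common size, just as an intransitive one does. So imprimitive subgroups need no estimate of their own.
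2. **Statement (A) is proved with implied constant 1**, by a single Cauchy–Schwarz inequality. The bound is nontrivial even for $k=1$. Small $k$ thus needs no separate treatment, and no Poisson approximation or correlation inequality is used.

The price is paid in constants, which the Theorem does not specify: we use 80 elements where four are optimal.

Several ingredients are known. Splitting a permutation along a fixed set and counting short cycles appears in [EFG2, §2]. Exponential weights are a standard device in the analogous problems on divisors [HT], and weights on cycles are also used in [Bu]. Lemma 2 goes back to Dixon [D69], following Erdős and Turán; see also [U1]. The fact about blocks used in Lemma 3 is standard; see for example [KR, Lemma 2.15]. The final passage to exponential moments is as in [KZ].

We use two textbook facts.

- **Jordan's theorem** [W, Theorem 13.9]. A primitive subgroup of $S_n$ containing a cycle of prime length $p\le n-3$ contains $A_n$.
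- **Mertens' estimate.** $\sum_{p\le x}1/p=\log\log x+O(1)$.

We need only weak forms of these, and the Appendix proves those forms. The proof of the Theorem is therefore self-contained.

## 2. Three lemmas

Let $\sigma$ be uniform in $S_n$. For positive integers $\ell_1,\dots,\ell_j$ with sum $s$,
$$\mathbf E\,\#\{\text{ordered $j$-tuples of distinct cycles of $\sigma$ of lengths }\ell_1,\dots,\ell_j\}=\frac{\mathbf 1_{s\le n}}{\ell_1\cdots\ell_j}.\tag{1}$$
Indeed, for $s\le n$ there are $n!/((n-s)!\,\ell_1\cdots\ell_j)$ tuples of disjoint cycles with these lengths, and each occurs in $\sigma$ with probability $(n-s)!/n!$.

Write $q_G(k)$ for the probability that a uniform element of $G$ fixes some $k$-set.

**Lemma 1.** *For $1\le k\le n/2$,*
$$q_{S_n}(k)\le (k+1)^{-1/40}\qquad\text{and}\qquad q_{A_n}(k)\le\frac{n}{n-k}\,q_{S_n}(k).$$

*Proof.* Put $h=1+\frac12+\dots+\frac1k\ge\log(k+1)$. For a permutation, let $F$ be the number of $k$-sets it fixes and $Z$ its number of cycles of length at most $k$. Since $\mathbf 1_{F>0}\le\sqrt F$, the Cauchy–Schwarz inequality on $S_n$ gives
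$$q_{S_n}(k)^2\le \mathbf E\big[(5/4)^Z\big]\cdot\mathbf E\big[F\,(4/5)^Z\big].\tag{2}$$

By (1), $\mathbf E\binom Zj\le h^j/j!$. So the first factor in (2) is
$$\sum_{j\ge0}4^{-j}\,\mathbf E\binom Zj\le e^{h/4}.$$

Let $a_m$ be the mean of $(4/5)^Z$ over $S_m$. Each $k$-set is fixed with probability $\binom nk^{-1}$. Given that it is fixed, the restrictions of $\sigma$ to the set and to its complement are independent and uniform. So the second factor in (2) equals $a_ka_{n-k}$.

To bound $a_m$, write down a uniform element of $S_m$ in cycle notation, one letter at a time (Feller's construction [F]). When $j$ letters remain unwritten, the image of the last written letter is uniform among these $j$ letters and the first letter of the current cycle. Let $\xi_j$ indicate the last alternative, in which case the cycle closes and the next one begins at the smallest unwritten letter, if any. Then $\xi_{m-1},\dots,\xi_0$ are independent, with $\mathbf P(\xi_j=1)=1/(j+1)$.

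If $m=k$, then $Z=\xi_0+\dots+\xi_{k-1}$. If $m>k$, then $Z\ge\xi_1+\dots+\xi_k$, because a cycle begun when only $j\le k$ letters remain has length at most $k$. Hence
$$a_k=\prod_{j=1}^k\Big(1-\frac1{5j}\Big)\le e^{-h/5},\qquad a_m\le\prod_{j=1}^k\Big(1-\frac1{5(j+1)}\Big)\le e^{-h/10}\quad(m\ge k).$$
As $n-k\ge k$, inequality (2) gives
$$q_{S_n}(k)^2\le e^{h/4-h/5-h/10}=e^{-h/20}\le(k+1)^{-1/20}.$$

For the second assertion, multiply a uniform even permutation by an independent uniform transposition. The product is a uniform odd permutation. The support of the transposition misses any given $k$-set with probability at least $1-2k/n$. So the product fixes a $k$-set with probability at least $(1-2k/n)\,q_{A_n}(k)$. Averaging over the two cosets of $A_n$ gives $q_{S_n}(k)\ge(1-k/n)\,q_{A_n}(k)$. ∎

Call an element of $S_n$ *good* if some power of it is a $p$-cycle for a prime $p\le n/2$.

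**Lemma 2.** *The proportion of good elements in $S_n$, and in $A_n$, tends to 1.*

*Proof.* It suffices to treat $S_n$, since passing to $A_n$ at most doubles the proportion of exceptions. Let $y=(\log n)^{3/2}$, and let $P$ be the set of primes in $(y,n/2]$. By Mertens' estimate, $\lambda=\sum_{p\in P}1/p\to\infty$.

Let $N$ count the cycles of $\sigma$ with length in $P$. By (1), $\mathbf EN=\lambda$ and $\mathbf E[N(N-1)]\le\lambda^2$, so $\operatorname{Var}N\le\lambda$. Chebyshev's inequality gives $\mathbf P(N=0)\le1/\lambda\to0$.

Again by (1), the probability that $\sigma$ has a cycle of some length $p\in P$ and another cycle of length divisible by $p$ is at most
$$\sum_{p\in P}\sum_{j\le n}\frac1{p\cdot jp}\le\frac{1+\log n}{y-1}\to0.$$

Outside these two events, $\sigma$ has a cycle of length $p\in P$, and the product $m$ of its other cycle lengths is prime to $p$. Then $\sigma^m$ is a $p$-cycle. ∎

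**Lemma 3.** *Let $n\ge6$, and let $H\le S_n$ be a subgroup not containing $A_n$. There is an integer $k$ with $1\le k\le n/2$ such that every good element of $H$ fixes a $k$-set.*

*Proof.* If $H$ is intransitive, take $k$ to be the size of a smallest orbit. If $H$ is primitive, it has no good elements, by Jordan's theorem.

Otherwise $H$ preserves a partition into blocks of a common size $k$, with $2\le k\le n/2$. Let $g\in H$ be good, and let $\pi$ be a power of $g$ that is a cycle of prime length $p$, with support $\Delta$. If $\pi$ moved a block, it would permute $p$ blocks cyclically, and so move at least $pk>p$ points. Hence $\pi$ fixes every block, and its orbit $\Delta$ lies in a single block $B$. Since $g$ commutes with $\pi$, we have $g\Delta=\Delta$. Thus $gB$ meets $B$, and $gB=B$. ∎

## 3. Proof of the Theorem

Let $n\ge 6$ and $G\in\{S_n,A_n\}$. If $\tau_G>80$, then some conjugates of $X_1,\dots,X_{80}$ generate a proper subgroup of $G$. Being even, being good and fixing some $k$-set are all invariant under conjugation. So by Lemma 3, one of the following holds:

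- $G=S_n$ and all 80 elements are even;
- one of the 80 elements is not good;
- for some $1\le k\le n/2$, each of the 80 elements fixes a $k$-set.

By independence and Lemmas 1 and 2,
$$\mathbf P(\tau_G>80)\le 2^{-80}+o(1)+\sum_{1\le k\le n/2}\Big(\frac n{n-k}\Big)^{80}\frac1{(k+1)^2}.$$
Here $n/(n-k)$ is at most 2, and tends to 1 for fixed $k$. By dominated convergence, the sum tends to $\pi^2/6-1<0.65$. Therefore $\mathbf P(\tau_G>80)\le2/3$ for all sufficiently large $n$.

For each of the finitely many remaining groups, $\tau_G$ is almost surely finite. Indeed, every element of $G$ eventually appears among the $X_i$. No proper subgroup $H$ meets every conjugacy class, since its conjugates cover at most $[G:H](|H|-1)+1<|G|$ elements. Hence there is a single $m\ge80$ such that $\mathbf P(\tau_G>m)\le2/3$ for all $n\ge1$ and both choices of $G$.

If $\tau_G>jm$, then each of $j$ disjoint batches of $m$ samples fails to generate $G$ invariably. So
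$$\mathbf P(\tau_G>jm)\le(2/3)^j\qquad(j\ge0).\tag{3}$$
Taking $c=(4/3)^{1/m}$, we conclude that
$$\mathbf E\,c^{\tau_G}\le\sum_{j\ge0}c^{(j+1)m}\,\mathbf P(\tau_G>jm)\le\frac43\sum_{j\ge0}\Big(\frac89\Big)^j=12.$$
The bounds on the moments follow because $\tau_G\ge1$ and $t^j=O_j(c^t)$ for $t\ge1$. ∎

**Remark.** The argument also recovers both theorems of Łuczak and Pyber quoted in [KZ]. The first says that boundedly many elements generate invariably with probability at least $1-\varepsilon$. This follows from (3).

The second is (B). Fix a small $\varepsilon>0$ and run the proof of Lemma 2 with $y=n^\varepsilon$. Outside an event of probability $O(1/\log(1/\varepsilon))+o(1)$, some power of $\sigma$ is a cycle of prime length $p\in(n^\varepsilon,n/2]$. Suppose such a $\sigma$ lies in a transitive subgroup not containing $A_n$. By the proof of Lemma 3, it fixes a set of some size $k\mid n$ with $n^\varepsilon<k\le n/2$. By Lemma 1 this has probability at most $d(n)\,n^{-\varepsilon/40}$, which tends to 0 because the number $d(n)$ of divisors of $n$ is $n^{o(1)}$. Letting $\varepsilon\to0$ gives (B).

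## Appendix: the two classical facts

We include standard arguments for exactly the statements used in Lemmas 2 and 3.

**The sum $\lambda$ in Lemma 2 tends to infinity.** Euler's product gives, for $x\ge2$,
$$\log x\le\prod_{p\le x}\Big(1+\frac1{p-1}\Big)\le\exp\Big(1+\sum_{p\le x}\frac1p\Big).$$
Since all primes other than 2 are odd, $\sum_{p\le y}1/p\le\frac12+\frac12\log y$. Taking $x=n/2$ and $y=(\log n)^{3/2}$ gives $\lambda\ge\frac14\log\log n-O(1)$. ∎

**If $n\ge6$ and a primitive group $H\le S_n$ contains a cycle of prime length $p\le n/2$, then $H\supseteq A_n$.** For a set of points $\Delta$, let $H(\Delta)$ be the subgroup of $H$ fixing every point outside $\Delta$. Call $\Delta$ *primitive* if $|\Delta|\ge2$ and $H(\Delta)$ acts primitively on $\Delta$. The support of the $p$-cycle is primitive, since $p$ is prime. Every $H$-translate of a primitive set is primitive.

We claim that a primitive set $\Delta$ with $|\Delta|<n$ lies in a primitive set with exactly one more point. As $\Delta$ is not a block of $H$, some translate $\Gamma\ne\Delta$ meets $\Delta$. Choose such a $\Gamma$ with $D=\Gamma\setminus\Delta$ as small as possible.

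For $g\in H(\Gamma)$ we have $g\Delta=(\Delta\cup\Gamma)\setminus gD$, so $g\Delta\setminus\Delta=D\setminus gD$. Also $g\Delta$ meets $\Delta$, since it contains $\Delta\setminus\Gamma$. By minimality, $gD$ is equal to $D$ or disjoint from it. So $D$ is a nonempty proper block for $H(\Gamma)$ on $\Gamma$, and hence is a single point $x$.

The group $H(\Delta\cup\{x\})$ contains $H(\Delta)$ and $H(\Gamma)$. It is therefore transitive on $\Delta\cup\{x\}$, and its stabiliser of $x$ is transitive on $\Delta$. So it is 2-transitive, hence primitive, which proves the claim.

We obtain primitive sets $\Delta_p\subset\dots\subset\Delta_n$ with $|\Delta_j|=j$. Each $H(\Delta_j)$ is transitive on $\Delta_j$, and for $j>p$ it has $H(\Delta_{j-1})$ as a point stabiliser. Hence $H$ is $(n-p+1)$-transitive. In particular it is $p$-transitive, so it contains all $p$-cycles. These generate a nontrivial normal subgroup of $S_n$, which contains $A_n$. ∎
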